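\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}

\begin{document}
\title[Mean convergence of Markovian spherical averages]{A short proof of mean convergence of Markovian spherical averages for actions of the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short Hilbert space proof is given of the mean ergodic theorem of Bowen, Bufetov and Romaskevich for Markovian spherical averages. The squared norm lost in one step of the associated Markov operator is a variance. These losses tend to zero, so the iterates are asymptotically equivariant along each edge of the graph of the chain, and the theorem follows by tracing a few paths in this graph. The argument needs no path space, tail sigma-algebra or martingale, and quotes no ergodic theorem.
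\end{abstract}
\maketitle

\section{Introduction}

Let a finitely generated free group $\F$ act on a probability space $(X,\mu)$ by measure-preserving transformations $T_g$, with $T_{gh}=T_g\circ T_h$. Fix a finite set $V$ and a labeling $\cL:V\to\F$.

Let $\Pi=(\Pi_{v,w})_{v,w\in V}$ be a stochastic matrix and $\nu$ a strictly positive stationary probability vector, so that
\begin{equation}\label{eq:stationary}
\sum_{w}\Pi_{v,w}=1,\qquad \sum_{v}\nu(v)\Pi_{v,w}=\nu(w).
\end{equation}
Form a directed graph $G$ on $V$ by drawing an edge \emph{from $w$ to $v$} whenever $\Pi_{v,w}>0$.

\begin{notation}
For a word $s=(s_1,\dots,s_n)\in V^n$, $n\ge1$, put $|s|=n$ and
$$\cL(s)=\cL(s_1)\cdots\cL(s_n),\qquad T_s=T_{\cL(s)},\qquad \Pi_s=\Pi_{s_n,s_{n-1}}\cdots\Pi_{s_2,s_1}.$$
Vertices are treated as words of length one, for which $\Pi_s=1$. Thus $s$ is a \emph{directed path} in $G$ exactly when $\Pi_s>0$. Juxtaposition of words means concatenation, and $T_{st}=T_s\circ T_t$.
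\end{notation}

The \emph{Markovian spherical averages} of $f\in L^1(X,\mu)$ are
\begin{equation}\label{eq:averages}
S_nf=\sum_{s\in V^n}\nu(s_n)\,\Pi_s\, f\circ T_s .
\end{equation}
Bowen, Bufetov and Romaskevich \cite{BBR} proved a mean ergodic theorem for these averages, and our purpose is to give a simpler proof of it. We first recall their hypotheses.

\begin{defn}
A \emph{good subgraph of order $k$} is formed by vertices $u,w$ and words $p,q,p^*,q^*\in V^k$ for which
\begin{itemize}
\item each of $upw$, $uqw$, $pq^*p$ and $qp^*q$ is a directed path;
\item $\cL(p^*)=\cL(p)^{-1}$ and $\cL(q^*)=\cL(q)^{-1}$.
\end{itemize}
\end{defn}

\begin{defn}
Given a vertex $v$, write $\Gamma_v$ for the subgroup of $\F$ generated by the labels $\cL(s)$ such that $s_1=v$ and $sv$ is a directed path.
\end{defn}

\begin{defn}
The matrix $\Pi$ is \emph{admissible of order $k$} when $G$ is strongly connected, has a good subgraph of order $k$, and has a vertex $v_0$ with $\Gamma_{v_0}=\F$.
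\end{defn}

Let $\E[f|\F]$ denote the conditional expectation of $f$ given the $\F$-invariant sets.

\begin{thm}[{\cite[Theorem 1.1]{BBR}}]\label{thm:main}
If $\Pi$ is admissible of order $k$, then every $f\in L^1(X,\mu)$ satisfies
$$\lim_{n\to\infty}\Big\|\frac1{2k}\sum_{i=0}^{2k-1}S_{n+i}f-\E[f|\F]\Big\|_1=0 .$$
\end{thm}

\begin{remark}\label{rem:weaker}
The proof below never uses $p^*$, so the two conditions involving it can be dropped. Nor does it use that $\F$ is free or that $(X,\mu)$ is standard.
\end{remark}

\begin{remark}
In the arXiv version of \cite{BBR} the stationarity equation is printed with the indices of $\Pi$ transposed. Our proof covers that reading too. When $G$ is strongly connected, a positive vector satisfying \eqref{eq:stationary} always exists, and we need it only to define a norm. The last step of \S\ref{sec:main} works with any probability vector in place of $\nu$ in \eqref{eq:averages}.
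\end{remark}

\subsection{Historical remarks}

The mean ergodic theorem for uniform spherical averages on a free group is due to Guivarc'h \cite{Gui}, following work of Arnold and Krylov \cite{AK} on rotations of the sphere. Pointwise convergence along even radii was proved by Nevo \cite{Nevo} in $L^2$, by Nevo and Stein \cite{NS} in $L^p$ for $p>1$, and by Bufetov \cite{Buf02} in $L\log L$. Tao \cite{Tao} showed that it fails in $L^1$. The method of \cite{Buf02} applies to Markov chains with a symmetry property, and Bufetov, Klimenko and Series \cite{BKS} have extended it to Fuchsian groups.

Theorem \ref{thm:main} assumes no symmetry. The only earlier proof known to us is the original one, which takes place on $V^{\mathbb N}\times X$. It modifies infinite paths at distant occurrences of $upw$ and $uqw$, bounds the Radon--Nikodym derivatives of these modifications, and deduces that two tail equivalence relations have the same invariant sets. It then applies the ergodic decomposition, Kakutani's random ergodic theorem, von Neumann's theorem and reverse martingale convergence. From that proof we keep the combinatorial idea: exchanging $p$ for $q$ makes the label of the loop $pq^*$ cancel. What we add is Lemma \ref{lem:path}, which allows the exchange to be made directly on the iterates of a Markov operator and replaces the measure-theoretic steps.

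The other ingredients are known. The Markov operator is a variant of the one introduced by Grigorchuk \cite{Gri}, Thouvenot (unpublished) and Bufetov \cite{Buf00}, and we find its fixed vectors by following edges, much as in \cite[Proposition 2]{Buf02}. It is classical to use the convergence of the norms of the iterates of a contraction to show that nearby iterates are close, and then to split the space into fixed vectors and limits of coboundaries. This is the scheme, associated with Kakutani and Halperin, used for products of projections \cite{Hal,NeSo}, and the splitting is that of F.~Riesz's proof of the mean ergodic theorem. For independent steps in place of a Markov chain, strong convergence of the iterated averages of a representation was studied by Derriennic and Lin \cite{DL}, Lin and Wittmann \cite{LW} and Jaworski \cite{Jaw}.

\subsection{Examples}

In both examples $V\subset\F$ and $\cL$ is the inclusion.

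\subsubsection{Uniform spherical averages}
Let $V$ consist of free generators $a_1,\dots,a_r$, $r\ge2$, and their inverses, and let $\Pi_{v,w}=1/(2r-1)$ for $w\ne v^{-1}$. Then $S_n$ averages uniformly over the elements of length $n$. The choice $u=w=p=a_1$, $q=a_2$, $p^*=a_1^{-1}$, $q^*=a_2^{-1}$ is a good subgraph, and $\Gamma_{a_1}$ contains $a_1,a_1a_2,\dots,a_1a_r$. So, as noted in \cite{BBR}, Theorem \ref{thm:main} includes Guivarc'h's theorem on $(S_n+S_{n+1})/2$.

\subsubsection{A chain without a good subgraph}
Let $\F=\langle a,b\rangle$ and $V=\{a,b,b^{-1}\}$, and suppose that $\Pi_{v,w}>0$ exactly when $a\in\{v,w\}$. In a good subgraph, counting exponents of $a$ would show that $p$ and $q^*$ avoid $a$. This is impossible, since every edge meets $a$. However, $u=w=p=a$, $q=b$, $q^*=b^{-1}$ satisfy the conditions that do not involve $p^*$, and $\Gamma_a$ contains $a$ and $ab$. By Remark \ref{rem:weaker}, the conclusion of Theorem \ref{thm:main} holds with $k=1$.

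\subsection{Outline of the argument}

Let $\cH$ be the Hilbert space of maps $\varphi:V\to L^2(X,\mu)$, with $\|\varphi\|^2=\sum_v\nu(v)\|\varphi(v)\|_2^2$. Define the Markov operator $P:\cH\to\cH$ by
$$(P\varphi)(v)=\sum_w\Pi_{v,w}\,\varphi(w)\circ T_w .$$
We will see that, after many iterations, each of the vectors being averaged here is close to the average. Applied along a good subgraph, this gives the following.

\begin{thm}\label{thm:period}
If $G$ is strongly connected and has a good subgraph of order $k$, then $\|P^{n+2k}\varphi-P^n\varphi\|\to0$ for every $\varphi\in\cH$.
\end{thm}

Theorem \ref{thm:period} is proved in \S\ref{sec:period}. Theorem \ref{thm:main} is deduced from it in \S\ref{sec:main} by a telescoping sum.

\section{Proof of Theorem \ref{thm:period}}\label{sec:period}

\begin{notation}
For $\varphi\in\cH$ put $\varphi_n=P^n\varphi$. For sequences in $L^2(X,\mu)$, write $f_n\sim f'_n$ if $\|f_n-f'_n\|_2\to0$ as $n\to\infty$. This equivalence relation is preserved when both sides are composed with a fixed $T_g$, and when $n$ is shifted by the same constant on both sides.
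\end{notation}

\begin{lem}\label{lem:path}
The operator $P$ is a contraction. For every $\varphi\in\cH$ and every directed path $sv$, where $s$ is a word and $v$ a vertex,
\begin{equation}\label{eq:path}
\varphi_{n+|s|}(v)\sim\varphi_n(s_1)\circ T_s .
\end{equation}
\end{lem}

\begin{proof}
The vector $(P\varphi)(v)$ is the mean of the vectors $\varphi(w)\circ T_w$ with weights $\Pi_{v,w}$. Since $T_w$ preserves $\mu$, their variance is
$$\sum_w\Pi_{v,w}\|\varphi(w)\circ T_w-(P\varphi)(v)\|_2^2=\sum_w\Pi_{v,w}\|\varphi(w)\|_2^2-\|(P\varphi)(v)\|_2^2 .$$
Multiply by $\nu(v)$, sum over $v$ and use \eqref{eq:stationary}:
\begin{equation}\label{eq:variance}
\sum_{v,w}\nu(v)\Pi_{v,w}\|\varphi(w)\circ T_w-(P\varphi)(v)\|_2^2=\|\varphi\|^2-\|P\varphi\|^2 .
\end{equation}
Hence $P$ is a contraction. The numbers $\|\varphi_n\|^2$ therefore decrease to a limit, and $\|\varphi_n\|^2-\|\varphi_{n+1}\|^2\to0$. Now \eqref{eq:variance}, applied to $\varphi_n$, shows that
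$$\varphi_{n+1}(v)\sim\varphi_n(w)\circ T_w\qquad\text{whenever }\Pi_{v,w}>0 .$$
This is \eqref{eq:path} for a single edge $wv$. Applying it to the edges of $sv$ in turn gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By \eqref{eq:path} for the edges $up_1$ and $uq_1$,
$$\varphi_{n+1}(p_1)\sim\varphi_n(u)\circ T_u\sim\varphi_{n+1}(q_1).$$
By \eqref{eq:path} for the paths $pw$ and $qw$,
$$\varphi_n(p_1)\circ T_p\sim\varphi_{n+k}(w)\sim\varphi_n(q_1)\circ T_q .$$
By \eqref{eq:path} for the path $pq^*p_1$, followed by these two relations,
$$\varphi_{n+2k}(p_1)\sim\varphi_n(p_1)\circ T_p\circ T_q^{-1}\sim\varphi_n(q_1)\sim\varphi_n(p_1).$$
For any other vertex $v$, choose a directed path $sv$ with $s_1=p_1$. Then
$$\varphi_{n+|s|+2k}(v)\sim\varphi_{n+2k}(p_1)\circ T_s\sim\varphi_n(p_1)\circ T_s\sim\varphi_{n+|s|}(v).$$
So $\varphi_{n+2k}(v)\sim\varphi_n(v)$ for each of the finitely many $v\in V$.
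\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $f\in L^2(X,\mu)$, let $\bar f\in\cH$ be the constant map $v\mapsto f$.

\begin{prop}\label{prop:fixed}
Let $G$ be strongly connected and $\Gamma_{v_0}=\F$. If $\psi\in\cH$ is orthogonal to $(I-P)\cH$, then $\psi=\bar h$ for an $\F$-invariant $h\in L^2(X,\mu)$.
\end{prop}

\begin{proof}
We have $\langle P\psi,\psi\rangle=\|\psi\|^2$, so $\|P\psi-\psi\|^2=\|P\psi\|^2-\|\psi\|^2\le0$. Thus $P\psi=\psi$, and \eqref{eq:path} becomes the equality $\psi(v)=\psi(s_1)\circ T_s$ for every directed path $sv$. Put $h=\psi(v_0)$. The paths from $v_0$ to itself show that $h$ is invariant under the generators of $\Gamma_{v_0}$, hence under $\F$. A path from $v_0$ to any other vertex $v$ then gives $\psi(v)=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:period}]
The weights in \eqref{eq:averages} sum to $1$, so each $S_n$ is a contraction of $L^1$ that fixes invariant functions. The same holds for $\E[\,\cdot\,|\F]$. Since $L^2$ is dense in $L^1$, we may assume that $f\in L^2$ and, after subtracting $\E[f|\F]$, that $\E[f|\F]=0$. Then $\langle\bar f,\bar h\rangle=\langle f,h\rangle=0$ for every invariant $h\in L^2$. By Proposition \ref{prop:fixed}, $\bar f$ lies in the closure of $(I-P)\cH$.

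Put $A_n=\frac1{2k}\sum_{i=0}^{2k-1}P^{n+i}$. For every $\varphi\in\cH$, Theorem \ref{thm:period} gives
$$A_n(I-P)\varphi=\frac1{2k}\big(P^n\varphi-P^{n+2k}\varphi\big)\to0 .$$
As the $A_n$ are contractions, it follows that $A_n\bar f\to0$ in $\cH$, that is, $\|(A_n\bar f)(v)\|_2\to0$ for every $v$.

Finally, iterating the definition of $P$ gives $(P^n\bar f)(v)=\sum_{s\in V^n}\Pi_{sv}\,f\circ T_s$, and so
$$S_{n+1}f=\sum_v\nu(v)\,(P^n\bar f)(v)\circ T_v .$$
Since $\|\cdot\|_1\le\|\cdot\|_2$ on a probability space,
\[
\Big\|\frac1{2k}\sum_{i=0}^{2k-1}S_{n+1+i}f\Big\|_1\le\sum_v\nu(v)\,\|(A_n\bar f)(v)\|_2\to0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V. I. Arnold and A. L. Krylov, \emph{Uniform distribution of points on a sphere and certain ergodic properties of solutions of linear ordinary differential equations in a complex domain}, Dokl. Akad. Nauk SSSR \textbf{148} (1963), 9--12.

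\bibitem{BBR} L. Bowen, A. Bufetov and O. Romaskevich, \emph{Mean convergence of Markovian spherical averages for measure-preserving actions of the free group}, Geom. Dedicata \textbf{181} (2016), 293--306; arXiv:1502.01797.

\bibitem{Buf00} A. I. Bufetov, \emph{Operator ergodic theorems for actions of free semigroups and groups}, Funct. Anal. Appl. \textbf{34} (2000), 239--251.

\bibitem{Buf02} A. I. Bufetov, \emph{Convergence of spherical averages for actions of free groups}, Ann. of Math. (2) \textbf{155} (2002), 929--944.

\bibitem{BKS} A. I. Bufetov, A. Klimenko and C. Series, \emph{Convergence of spherical averages for actions of Fuchsian groups}, arXiv:1805.11743.

\bibitem{DL} Y. Derriennic and M. Lin, \emph{Convergence of iterates of averages of certain operator representations and of convolution powers}, J. Funct. Anal. \textbf{85} (1989), 86--102.

\bibitem{Gri} R. I. Grigorchuk, \emph{Ergodic theorems for actions of free groups and free semigroups}, Math. Notes \textbf{65} (1999), 654--657.

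\bibitem{Gui} Y. Guivarc'h, \emph{G\'en\'eralisation d'un th\'eor\`eme de von Neumann}, C. R. Acad. Sci. Paris S\'er. A \textbf{268} (1969), 1020--1023.

\bibitem{Hal} I. Halperin, \emph{The product of projection operators}, Acta Sci. Math. (Szeged) \textbf{23} (1962), 96--99.

\bibitem{Jaw} W. Jaworski, \emph{On the asymptotic behaviour of iterates of averages of unitary representations}, Illinois J. Math. \textbf{48} (2004), 1117--1161.

\bibitem{LW} M. Lin and R. Wittmann, \emph{Convolution powers of spread-out probabilities}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{32} (1996), 661--667.

\bibitem{NeSo} A. Netyanun and D. C. Solmon, \emph{Iterated products of projections in Hilbert space}, Amer. Math. Monthly \textbf{113} (2006), 644--648.

\bibitem{Nevo} A. Nevo, \emph{Harmonic analysis and pointwise ergodic theorems for noncommuting transformations}, J. Amer. Math. Soc. \textbf{7} (1994), 875--902.

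\bibitem{NS} A. Nevo and E. M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.

\bibitem{Tao} T. Tao, \emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group}, Forum Math. Sigma \textbf{3} (2015), e27.

\end{thebibliography}

\end{document}
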